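\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathbf G}
\newcommand{\T}{\mathbf T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\Hom}{\mathcal Hom}
\newcommand{\la}[1]{\langle #1\rangle}
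\newcommand{\w}[1]{\langle -1\rangle_{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Additivity of the motivic and \'etale transfer]
{A short proof of additivity for the Motivic and \'Etale Becker-Gottlieb
transfer, with a correction at the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the additivity of the motivic and \'etale
Becker-Gottlieb transfer that uses no rigidity, Henselizations or tubular
neighborhoods. It yields an exact formula at the level of spectra, in which each
stratum is weighted by the automorphism $-1$ of its normal bundle. The additivity
theorem of Joshua and Pelaez follows in full at every odd prime. At the prime $2$
it follows under additional hypotheses, and we show by an example that it is false
there as originally stated.
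\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction
\vskip .1cm
2. The equivariant pre-transfer and the transfer
\vskip .1cm
3. Additive and multiplicative properties of the pre-transfer
\vskip .1cm
4. The Mayer-Vietoris and additivity formulae
\vskip .1cm
5. A counterexample at the prime 2

\section{\bf Introduction}

The transfer of Becker and Gottlieb \cite{BG} is usually computed by cutting the
fiber into pieces, and the resulting sum formula is the source of the double coset
formulae: see \cite[Chapter IV]{LMS}. Motivic transfers were constructed by Levine
\cite{Le1}, by Kleen \cite{K} and, along with \'etale variants, by Carlsson and
Joshua \cite{CJ1,CJ2}.

The motivic sum formula is the main theorem of Joshua and Pelaez
\cite[Theorem 4.7]{JP}. It concerns a smooth scheme $X$ over a field $k$ with an
action of a linear algebraic group $G$, and it has five parts. Part (i) is a
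Mayer-Vietoris formula. Part (ii) says that $\tr_X=j\circ\tr_U+\tr_{X/U}$, where
$j:U\to X$ is the complement of a smooth closed $G$-subscheme $i:Z\to X$. Parts
(iii) and (iv) assume that $k$ is infinite and contains $\sqrt{-1}$, and that $M$
is a \emph{rigid} motivic spectrum. This means that the homotopy presheaves of $M$
are $\ell$-primary torsion for a prime $\ell\neq\mathrm{char}\,k$, and that $M$ does
not distinguish a Henselian local ring of a smooth scheme from its residue field.
These two parts assert that on $M$-cohomology
\begin{equation}\label{JPformula}
\tr_{X/U}=i\circ\tr_{\Th(N)}=i\circ\tr_Z
\qquad\text{and}\qquad
\tr_X=\sum_r i_r\circ\tr_{S_r},
\end{equation}
where $N$ is the normal bundle of $Z$ and the $i_r:S_r\to X$ stratify $X$. Part (v)
is the \'etale version of (i)--(iv). The argument in \cite{JP} passes to the
Henselization of $X$ along $Z$, which it studies by means of motivic tubular
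neighborhoods and hypercover spectral sequences.

\emph{Our purpose is to replace that argument by a short proof of an exact formula.}
For every perfect field, with its exponential characteristic inverted, we show in
Theorem~\ref{main} that
\[
\tr_{X/U}=i\circ\w{N}\circ\tr_Z
\qquad\text{and}\qquad
\tr_X=\sum_r i_r\circ\w{N_r}\circ\tr_{S_r}
\]
as maps of spectra. The weight $\w{N}$ is induced by the automorphism $-1$ of the
normal bundle. The consequences for \cite[Theorem 4.7]{JP} are as follows.
\begin{itemize}
\item Parts (i) and (ii), and their \'etale versions, hold as stated.
\item For odd $\ell$ the whole theorem holds, without rigidity and also over finite
fields.
\item For $\ell=2$ the whole theorem holds if $k$ contains all roots of unity of
$2$-power order. It also holds for $\MGL$-modules $M$, with $G$ special in the
motivic setting and arbitrary in the \'etale setting.
\item For $\ell=2$ in general we do not prove \eqref{JPformula}, because \emph{it is
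false}, in both settings: see Theorem~\ref{counter}.
\end{itemize}

The proof has three steps, each of which adapts a known idea. The first is the
additivity of traces, due in homotopy theory to Lewis, May and Steinberger
\cite{LMS} and May \cite{May}, and applied to motivic transfers in \cite{K}. We
prove it with filtered objects, a device that goes back to Illusie
\cite[Chapter V]{Il}. The second is the remark that the deformation space in the
purity theorem of Morel and Voevodsky maps to $X$. This makes Henselizations
unnecessary. The third compares $\Th(N)$ with $Z$. For Euler characteristics over a
field this is done in \cite{Le2} and \cite{JP23}, and there one can trivialize $N$ on
an open cover. An equivariant bundle need not be trivial on a $G$-stable cover, so
instead we localize the trace on a product of Grassmannians, by the method of the
Lefschetz-Verdier formula \cite[Expos\'e III]{SGA5}, \cite{JY}, \cite{LZ}. Unlike
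\cite{JP}, we use the six operations. No result of \cite{JP} is used.

Section 2 contains the definitions and the results we quote. Section 3 proves the
formal properties of the pre-transfer, and section 4 deduces the theorem. Section 5,
which is not needed for the proof, gives the counterexample.

As in \cite{CJ2}, the base field $k$ is perfect. Its exponential characteristic is
$p$. Schemes are separated and of finite type over $k$, and $G$ is a smooth affine
group over $k$, not necessarily connected or special. We write $\otimes$ for the
smash product and $\one$ for the sphere spectrum, omit $\Sigma^\infty$, and put
$\G=(\Gm,1)$ and $\T=(\PP^1,\infty)$.

\section{\bf The equivariant pre-transfer and the transfer}

Let $\D(Y)=\SH(Y)[1/p]$ be the $\infty$-category of motivic spectra over $Y$ with $p$
inverted, with its six operations \cite{Ay,CD,Ho}. For a $G$-scheme $Y$ we take the
limit over the bar construction:
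\[
\D^G(Y)=\lim_{[n]\in\Delta}\D(G^n\times Y).
\]
This limit may be computed using only the face maps, which are smooth. The six
operations commute with smooth pull-back, and so does the left adjoint $g_\#$ of
$g^*$ for smooth $g$. Hence they act termwise on $\D^G$, where they still satisfy
base change and the projection formulae. Equivalences, dualizable objects and
invertible objects are detected in $\D(Y)$. For a smooth $G$-scheme
$g:Z\to\Spec k$ we have $Z_+=g_\#\one$ and $g_\#\simeq g_!(-\otimes g^!\one)$,
compatibly with the projection formulae.

We quote five standard results. None of them concerns traces or transfers.
\begin{enumerate}[(F1)]
\item (Duality, \cite[Appendix B]{LYZ}.) If $X$ is smooth, then $X_+$ is dualizable
in $\D(k)$.
\item (Purity, \cite[\S3, Theorem 2.23 and Proposition 2.24]{MV}.) Let $Z\subset X$ be
a closed immersion of smooth schemes with normal bundle $N$. Let $D$ be the blow-up of
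$X\times\A^1$ along $Z\times0$. The inclusions of $X\times1$ and of
$N\subset\PP(N\oplus1)$ in $D$ induce equivalences
\[
X/(X-Z)\longrightarrow D/(D-Z\times\A^1)\longleftarrow N/(N-Z)=\Th(N).
\]
\item (K\"unneth formula, \cite[Theorem 1.2.2]{JY}.) Let $\pi:Y\to\Spec k$ be a scheme,
let $F\in\D(Y)$ be constructible, and let $q_1,q_2$ be the projections of $Y\times Y$.
The canonical map $F\boxtimes\Hom(F,\pi^!\one)\to\Hom(q_2^*F,q_1^!F)$ is an
equivalence.
\item (Sumihiro, \cite{Su}.) A normal variety with an action of a connected linear
algebraic group has a dense stable open subset carrying an ample linearized line
bundle.
\item (Morel, \cite{Mo}.) For $a\in k^\times$, let $[a]:\one\to\G$ be given by the
point $a$, and let $\la a\in\mathrm{End}(\one)$ be given by multiplication by $a$ on
$\T$. Then $[1]=0$, $[ab]=[a]+\la a[b]$ and $\la{a^2}=1$.
\end{enumerate}

\begin{definition}(Traces)
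For a dualizable object $A$ and a map $\phi:A\to A\otimes C$, let $\Tr(\phi)$ be the
composite
\[
\one\xrightarrow{\mathrm{coev}}A\otimes A^\vee\cong A^\vee\otimes A
\xrightarrow{1\otimes\phi}A^\vee\otimes A\otimes C
\xrightarrow{\mathrm{ev}\otimes1}C.
\]
We put $\chi(A)=\Tr(\id_A)$.
\end{definition}

The trace is natural in $C$, invariant under isomorphisms of $(A,\phi)$, additive in
direct sums, and preserved by symmetric monoidal functors.

\begin{remark}\label{onesided}
One may compute $\Tr(\phi)$ using any maps $c:\one\to A\otimes A'$ and
$e:A'\otimes A\to\one$ that satisfy $(1\otimes e)(c\otimes1)=\id_A$. Indeed, this
identity says that the map $A'\to A^\vee$ adjoint to $e$ carries $c$ to the
co-evaluation.
\end{remark}

\begin{definition}(The pre-transfer)
Let $X$ be a smooth $G$-scheme and $U$ a stable open subscheme. The
\emph{pre-transfer} $\tr'_{X/U}:\one\to X_+$ is the trace in $\D^G(k)$ of the diagonal
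$X/U\to X/U\otimes X_+$. It exists by (F1). If $U$ is empty we write $\tr'_X$. For an
equivariant vector bundle $N$ on $Z$, we regard $\tr'_{\Th(N)}$ as a map to
$N_+\simeq Z_+$. Composing $\tr'_{X/U}$ with $X_+\to\one$ gives the \emph{trace}
$\tau_{X/U}$.
\end{definition}

Suppose that an equivariant map of pairs $f:(X',U')\to(X,U)$ induces an equivalence
$X'/U'\simeq X/U$. Since $f$ commutes with the diagonals,
\begin{equation}\label{invariance}
\tr'_{X/U}=f\circ\tr'_{X'/U'}.
\end{equation}

\begin{definition}(The transfer)\label{borel}
Let $E\to B$ be a $G$-torsor over a smooth scheme $b:B\to\Spec k$. If $G$ is special,
Zariski descent gives the \emph{Borel construction}
\[
\B:\D^G(k)\longrightarrow\D^G(E)\simeq\D(B)\xrightarrow{\ b_\#\ }\D(k),
\qquad \B(X_+)=(E\times_GX)_+ .
\]
For arbitrary $G$, the \emph{\'etale} Borel construction is defined in the same way,
after applying the \'etale localization $\epsilon^*:\SH\to\SH_\et$ termwise. If $G$ is
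not special, the motivic Borel construction is the \'etale one followed by
$R\epsilon_*$. For $B=BG$ one takes the colimit over the finite-dimensional
approximations. In every case the \emph{transfer} is $\tr=\B(\tr')$.
\end{definition}

This is the construction of Carlsson and Joshua in the language of
$\infty$-categories: the pre-transfer is applied fiberwise over $B$, and the section is
then collapsed. It covers the three basic contexts of \cite[section 2]{CJ2}. In
section 4 we use only that $\B$ is exact and that
\begin{equation}\label{linear}
\B(A\otimes P)\simeq A\otimes\B(P),
\end{equation}
naturally in $P$ and in dualizable $A\in\D(k)$. Unless $R\epsilon_*$ is involved,
\eqref{linear} holds for all $A\in\D(k)$.

\section{\bf Additive and multiplicative properties of the pre-transfer}

\begin{lemma}\label{additivity}
Let $A'\to A\to A''$ be a cofiber sequence of dualizable objects of $\D^G(k)$. Let
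$(\phi',\phi,\phi'')$ be a map, in the $\infty$-category of cofiber sequences, from this
sequence to its tensor product with $C$. Then $\Tr(\phi)=\Tr(\phi')+\Tr(\phi'')$.
\end{lemma}

\begin{proof}
Consider filtered objects, that is, functors $(\mathbb Z,\le)\to\D^G(k)$, with the Day
convolution product. Let $P\{n\}$ be the filtered object equal to $P$ in degrees
$\ge n$ and to $0$ below, so that $P\{m\}\otimes Q\{n\}=(P\otimes Q)\{m+n\}$. The functor
$P\mapsto P\{0\}$ is fully faithful and symmetric monoidal. It has two symmetric monoidal
retractions, the colimit and the direct sum of the graded pieces \cite[\S3]{Lu2}.

Let $\widetilde A$ be $0$ in negative degrees, $A'$ in degree $0$, and $A$ in positive
degrees. It is an extension of $A''\{1\}$ by $A'\{0\}$, hence dualizable. The given map
defines a map $\widetilde A\to\widetilde A\otimes C\{0\}$, whose trace has the form
$x\{0\}$ for some $x:\one\to C$. The first retraction gives $x=\Tr(\phi)$. The second
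gives $x=\Tr(\phi'\oplus\phi'')$.
\end{proof}

As in the proof of \cite[Theorem 4.7]{JP}, a \emph{stratification} is a finite partition
into smooth, locally closed, $G$-stable subschemes $S_1,\dots,S_n$, numbered so that each
$S_1\cup\dots\cup S_r$ is closed.

\begin{proposition}\label{pairs}
Let $X$ be a smooth $G$-scheme and $Z$ a stable closed subset with complement
$j:U\to X$.
\begin{enumerate}[\rm(i)]
\item $\tr'_X=j\circ\tr'_U+\tr'_{X/U}$.
\item Let $S_1,\dots,S_n$ stratify $Z$, and let $N_r$ be the normal bundle of
$i_r:S_r\to X$. Then $\tr'_{X/U}=\sum_r i_r\circ\tr'_{\Th(N_r)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The diagonal is a map of pairs of $G$-schemes $(X,U)\to(X\times X,U\times X)$. So
Lemma~\ref{additivity} applies to $U_+\to X_+\to X/U$, with $C=X_+$.

(ii) First let $n=1$. The group $G$ acts on the scheme $D$ of (F2), and both inclusions
are equivariant. By \eqref{invariance}, $\tr'_{X/U}$ and $\tr'_{\Th(N_1)}$ have the same
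image in $[\one,D_+]$. Compose with the projection $D\to X$. It restricts to the identity
on $X\times1$ and to $N_1\to S_1\to X$ on $N_1$, so
$\tr'_{X/U}=i_1\circ\tr'_{\Th(N_1)}$.

In general, put $X_r=X-(S_1\cup\dots\cup S_r)$. By (i) and the case $n=1$, we have
$\tr'_{X_{r-1}}-\tr'_{X_r}=\tr'_{\Th(N_r)}$ after mapping to $X_+$. Sum over $r$ and use
(i) once more.
\end{proof}

\begin{proposition}[Multiplicative property]\label{twist}
Let $\pi:Y\to\Spec k$ be a projective $G$-scheme. Let $F,L\in\D^G(Y)$, with $F$
constructible in $\D(Y)$ and $L$ invertible, and assume that $\pi_*F$ and
$\pi_*(L\otimes F)$ are dualizable. Then for every map $\phi:F\to F\otimes\pi^*C$,
\[
\Tr\bigl(\pi_*(L\otimes\phi)\bigr)=\Tr\bigl(\pi_*(\chi(L)\cdot\phi)\bigr).
\]
\end{proposition}

\begin{proof}
Let $\Delta:Y\to Y\times Y$ be the diagonal and put $\Pi=\pi\times\pi$. By a \emph{datum}
for $F$ we mean an object $F'$ with maps $c:\Delta_*\one\to F\boxtimes F'$ and
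$e:\pi_*(F'\otimes F)\to\one$ such that the composite
\begin{equation}\label{triangle}
F\simeq q_{1*}(\Delta_*\one\otimes q_2^*F)\xrightarrow{\ c\ }
q_{1*}\bigl(F\boxtimes(F'\otimes F)\bigr)\simeq
F\otimes\pi^*\pi_*(F'\otimes F)\xrightarrow{\ e\ }F
\end{equation}
is the identity.

\emph{Step 1: a datum exists.} Take $F'=\Hom(F,\pi^!\one)$, and let $e$ be adjoint to the
evaluation. The map sending $c$ to the composite \eqref{triangle} is then
\[
[\Delta_*\one,F\boxtimes F']\longrightarrow[\Delta_*\one,\Hom(q_2^*F,q_1^!F)]
\cong[q_{1*}(\Delta_*\one\otimes q_2^*F),F]=[F,F].
\]
It is bijective by (F3). Let $c$ be the preimage of $\id_F$.

\emph{Step 2: any datum computes the trace.} Consider
\[
\bar c:\one\to\pi_*\one=\Pi_*\Delta_*\one\xrightarrow{c}\pi_*F\otimes\pi_*F',
\qquad
\bar e:\pi_*F'\otimes\pi_*F\xrightarrow{\cup}\pi_*(F'\otimes F)\xrightarrow{e}\one .
\]
The cup product $\Pi_*K\otimes\pi_*F\to\Pi_*(K\otimes q_2^*F)$ is natural in $K$. For
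$K=\Delta_*\one$ it is the action of $\pi_*\one$ on $\pi_*F$, and for $K=F\boxtimes F'$ it
is $1\otimes\cup$. Naturality with respect to $c$ therefore identifies
$(1\otimes\bar e)(\bar c\otimes1)$ with $\pi_*$ of \eqref{triangle}, which is the identity.
By Remark~\ref{onesided}, $\bar c$ and $\bar e$ compute $\Tr(\pi_*\phi)$.

The cup product $\pi_*F\otimes\pi_*F'\to\pi_*(F\otimes F')$ is the restriction to the
diagonal $\Pi_*K\to\pi_*\Delta^*K$ for $K=F\boxtimes F'$. So it carries $\bar c$ to the
section given by $\Delta^*c$. As it is also symmetric and natural, $\Tr(\pi_*\phi)$ is the
composite
\begin{equation}\label{local}
\one\to\pi_*\one\xrightarrow{\pi_*\gamma}\pi_*(F'\otimes F)\otimes C
\xrightarrow{e\otimes1}C,
\end{equation}
where
\[
\gamma:\one\xrightarrow{\Delta^*c}F\otimes F'\cong F'\otimes F
\xrightarrow{1\otimes\phi}F'\otimes F\otimes\pi^*C .
\]

\emph{Step 3: twisting a datum.} Put $F_L=L\otimes F$ and $F'_L=F'\otimes L^\vee$. Let
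$e_L=e\circ\pi_*(1\otimes\mathrm{ev}_L\otimes1)$, and let $c_L$ be the composite
\[
\Delta_*\one\xrightarrow{\mathrm{coev}_L}\Delta_*(L\otimes L^\vee)\simeq
q_1^*L\otimes\Delta_*\one\otimes q_2^*L^\vee\xrightarrow{\ c\ }F_L\boxtimes F'_L .
\]
In the composite \eqref{triangle} for these maps, $c$ and $\mathrm{ev}_L$ act on different
factors, so we may apply $\mathrm{ev}_L$ first. It then cancels $\mathrm{coev}_L$ by the
triangle identity for $L$. What remains is $L$ tensored with \eqref{triangle} for $F$. Thus
$(F'_L,c_L,e_L)$ is a datum for $F_L$.

Let $\gamma_L$ be the map $\gamma$ for this datum and for $L\otimes\phi$. Since
$\Delta^*c_L$ is the product of $\mathrm{coev}_L$ and $\Delta^*c$, applying
$\mathrm{ev}_L$ to $\gamma_L$ gives $\chi(L)\cdot\gamma$. By Step 2, both traces in the
statement are therefore equal to \eqref{local} with $\chi(L)\cdot\gamma$ in place of
$\gamma$.
\end{proof}

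\section{\bf The Mayer-Vietoris and additivity formulae}

\begin{definition}(The weights)
Let $N$ be an equivariant vector bundle on a smooth $G$-scheme $g:Z\to\Spec k$. Its
fiberwise Thom spectrum $S^N\in\D^G(Z)$ is invertible, and $g_\#S^N=\Th(N)$. Multiplication
by an invariant unit $a$ on $N$ therefore acts on $S^N$ by a scalar
$\la a_N\in\mathrm{End}(\one_Z)$. We use the same symbol for the induced endomorphisms of
$Z_+=g_\#\one$ and of $\B(Z_+)$.
\end{definition}

These scalars satisfy $\la a_{N\oplus N'}=\la a_N\la a_{N'}$, and
$\la a_N\circ f=f\circ\la a_{f^*N}$ for every map $f:Z'\to Z$ of smooth $G$-schemes.

\begin{lemma}\label{weights}
\begin{enumerate}[\rm(i)]
\item $\chi(S^N)=\w N$.
\item Put $\rho=[-1]$. Then $\w N-1:\one_Z\to\one_Z$ factors through
$g^*\rho:\one_Z\to g^*\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $\mathrm{Aut}(N\oplus N)$ we have
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}=
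\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Scaling the off-diagonal entries gives equivariant $\A^1$-homotopies from the first three
factors to the identity. Hence the switch of $S^N\otimes S^N=S^{N\oplus N}$ is the scalar
$\w N$. The partial trace of a switch is the identity, so $\w N\,\chi(S^N)=1$. Finally
$\w N^2=1$.

(ii) The coordinate $t$ of $\Gm$ gives a scalar $\la t_N$ over $\Gm\times Z$, that is, a
map $g^*(\Gm)_+\to\one_Z$. Its composite with a point $a:\one\to(\Gm)_+$ is $\la a_N$.
Under the splitting $(\Gm)_+\simeq\one\oplus\G$, the difference of the points $-1$ and $1$
is $(0,\rho)$.
\end{proof}

\begin{theorem}[Mayer-Vietoris and additivity]\label{main}
Let $X$ be a smooth $G$-scheme. The following hold in $\D^G(k)$.
\begin{enumerate}[\rm(i)]
\item Let $X=U_1\cup U_2$ with $U_1$ and $U_2$ open and stable. Put $U_3=U_1\cap U_2$, and
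let $j_r:U_r\to X$ be the inclusions. Then
\[
\tr'_X=j_1\circ\tr'_{U_1}+j_2\circ\tr'_{U_2}-j_3\circ\tr'_{U_3}.
\]
\item Let $i:Z\to X$ be a closed immersion of smooth $G$-schemes with complement
$j:U\to X$. Then
\[
\tr'_X=j\circ\tr'_U+\tr'_{X/U}.
\]
\item If $N$ is the normal bundle of $i$, then
\[
\tr'_{X/U}=i\circ\tr'_{\Th(N)}=i\circ\w N\circ\tr'_Z .
\]
\item If the $i_r:S_r\to X$ stratify $X$ and have normal bundles $N_r$, then
\[
\tr'_X=\sum_r i_r\circ\w{N_r}\circ\tr'_{S_r}.
\]
\item The corresponding identities hold for the traces, and for the motivic and \'etale
transfers in all the cases of Definition~\ref{borel}. They also hold with coefficients in
any commutative ring spectrum $\mathcal E$ in which $p$ is invertible, and in
$\epsilon^*\mathcal E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (ii) is Proposition~\ref{pairs}(i). Since $U_2/U_3\simeq X/U_1$, that result and
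\eqref{invariance} give
\[
\tr'_X-j_1\circ\tr'_{U_1}=j_2\circ\tr'_{U_2/U_3}
=j_2\circ\tr'_{U_2}-j_3\circ\tr'_{U_3},
\]
which is (i). Statements (iii) and (iv) follow from Proposition~\ref{pairs}(ii), applied to
the closed subsets $Z$ and $X$ respectively, and Proposition~\ref{thom} below. For (v),
compose with $X_+\to\one$, or apply the exact functors $\B$, $\mathcal E\otimes-$ and
$\epsilon^*$. The last two, with values in $\mathcal E$-modules and in \'etale spectra, are
symmetric monoidal and so preserve pre-transfers.
\end{proof}

\begin{proposition}\label{thom}
For every equivariant vector bundle $N$ on a smooth $G$-scheme $g:Z\to\Spec k$, one has
$\tr'_{\Th(N)}=\w N\circ\tr'_Z$.
\end{proposition}

\begin{proof}
\emph{Suppose first that $Z$ has an ample $G$-linearized line bundle $\mathcal O(1)$.} For
large $m$, the bundles $\mathcal O(m)$ and $N(m)$ are generated by finite-dimensional
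$G$-stable spaces of sections. These define an equivariant map $h:Z\to Y$ to the product of
the Grassmannians of quotients, of all ranks, of the two spaces. Then $N\cong h^*\bar N$ for
an equivariant bundle $\bar N$ on $Y$.

Let $u:\one\to g^*g_\#\one=g^*Z_+$ be the unit. It is induced by the diagonal of $Z$. We
apply Proposition~\ref{twist} with
\[
F=h_!g^!\one,\qquad L=S^{\bar N},\qquad C=Z_+,\qquad \phi=h_!(g^!\one\otimes u).
\]
Since $\pi_*h_!(-\otimes g^!\one)\simeq g_\#$, the projection formula gives $\pi_*F=Z_+$ and
$\pi_*(L\otimes F)=\Th(N)$, and both are dualizable. It also identifies
$\pi_*(L\otimes\phi)$ with $g_\#(S^N\otimes u)$. This is the diagonal
$\Th(N)\to\Th(N)\otimes Z_+$, whose trace is $\tr'_{\Th(N)}$. On the other side,
$h^*\chi(L)=\w N$ by Lemma~\ref{weights}(i), so the naturality of the unit gives
\[
\pi_*(\chi(L)\cdot\phi)=g_\#(u\circ\w N)=(1\otimes\w N)\circ g_\#u .
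\]
As $g_\#u$ is the diagonal of $Z_+$, the trace of this map is $\w N\circ\tr'_Z$.

\emph{In general, $Z$ has a stratification by schemes of the kind just treated.} To see
this, apply (F4) to the identity component $G^0$ and to each component of $Z$. This gives a
dense $G^0$-stable open subset $W_0$ with an ample $G^0$-linearized line bundle $H$. The map
$G\times^{G^0}Z\to Z$ is finite \'etale. Remove from $Z$ the image of the complement of
$G\times^{G^0}W_0$. On the dense $G$-stable open subset that remains, the norm of
$G\times^{G^0}H$ is ample and $G$-linearized. Since $k$ is perfect, the same argument applies
to the dense smooth locus of any reduced $G$-scheme, and noetherian induction gives the
stratification.

Let $i_r:S_r\to Z$ be the strata and $N_r$ their normal bundles. The normal bundle of $S_r$
in the total space of $N$ is $i_r^*N\oplus N_r$. Apply Proposition~\ref{pairs}(ii) to
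$Z\subset N$ and to $Z\subset Z$, and use the first case on each stratum:
\[
\tr'_{\Th(N)}=\sum_r i_r\circ\w{i_r^*N\oplus N_r}\circ\tr'_{S_r}
=\w N\circ\sum_r i_r\circ\w{N_r}\circ\tr'_{S_r}=\w N\circ\tr'_Z .\qedhere
\]
\end{proof}

It remains to say when the weights can be omitted.

\begin{corollary}\label{unweighted}
Let $M\in\D(k)$, and assume one of the following.
\begin{enumerate}[\rm(a)]
\item $k$ contains $\sqrt{-1}$, and $2$ acts invertibly on $M$.
\item $k$ contains all roots of unity of $2$-power order, and $M[1/2]=0$.
\item $M$ is an $\MGL$-module in the homotopy category, and either $G$ is special or the
transfer is the \'etale one.
\end{enumerate}
Then the formulae \eqref{JPformula} hold on cohomology with coefficients in $M$, or in
$\epsilon^*M$ for the \'etale transfer.
\end{corollary}

If the homotopy presheaves of $M$ are $\ell$-primary torsion, then $M$ satisfies the
condition in (a) when $\ell$ is odd and the condition in (b) when $\ell=2$. Thus
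Theorem~\ref{main} and this corollary give all the positive statements of the introduction.

\begin{proof}
Put $P=\B(Z_+)$ and $d=\w N-1:P\to P$. By Theorem~\ref{main}, it is enough to show that $d$
acts as zero on the cohomology of $P$, for all $Z$ and $N$.

By Lemma~\ref{weights}(ii) and \eqref{linear}, $d$ factors through $\rho\otimes P$. So every
class in the image of $d^*$ is a multiple of $\rho$, and for (a) and (b) it suffices to
prove that $\rho\otimes M=0$. By (F5), $a\mapsto[a]$ is a homomorphism on the group of
squares. In case (a) it follows that $2\rho=[1]=0$, and so $\rho\otimes M=0$. In case (b),
choose $\zeta_m\in k$ with $\zeta_0=-1$ and $\zeta_{m+1}^2=\zeta_m$. Then
$2[\zeta_{m+1}]=[\zeta_m]$, so $\rho$ extends over the telescope $\one[1/2]$. Hence
$\rho\otimes M$ factors through $M[1/2]=0$.

For (c), let $r$ be the locally constant rank of $N$. The Thom isomorphism of $\MGL$-modules
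$\MGL\otimes S^N\simeq\MGL\otimes\T^{\otimes r}$ is coherently natural in the bundle
\cite[\S16]{BH}, so it holds in $\D^G(Z)$. Taking Euler characteristics shows that $\w N$ and
$\la{-1}^r$ agree after tensoring with $\MGL$, where $\la{-1}=1$. By \eqref{linear},
$\MGL\otimes d=0$. Every cohomology class of $P$ extends over $\MGL\otimes P$, and so
$d^*=0$.
\end{proof}

\section{\bf A counterexample at the prime 2}

If $\sqrt{-1}\in k$, the last proof shows that the error in \eqref{JPformula} is killed by
$2$. We now show that it need not vanish. The obstruction is the product of $\rho$ with a
class that realizes to the Hopf map $\nu$. For $\nu$ as an obstruction to Thom isomorphisms,
and as a value of the motivic $J$-homomorphism, see \cite{An} and \cite{AERY}.

Take $k=\mathbb Q_5$. It is infinite, contains $\sqrt{-1}$, and satisfies the finiteness
conditions on Galois cohomology imposed in \cite{CJ2}. Its group of roots of unity has order
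$4$, so $-1$ is not an eighth power.

Let $\mathbb S$ be the topological sphere spectrum, put $R=\tau_{\le3}(\mathbb S/2^9)$, and
let $M$ be the constant motivic spectrum on $R$. It is killed by a power of $2$, so it is
rigid by the theorem of Ananyevskiy and Druzhinin \cite{AD}, \cite[Theorem 3.4.4]{EHIK}. The
exponent and the truncation serve only to make $M$ a commutative ring spectrum, as
\cite[Theorem 4.7(v)]{JP} requires: $\mathbb S/2^9$ is an $\mathbb E_5$-ring \cite{Bu}, and so
its $3$-truncation is an $\mathbb E_\infty$-ring \cite[Corollary 5.1.1.7]{Lu1}. We have
\begin{equation}\label{piR}
\pi_0R=\mathbb Z/2^9,\qquad \pi_3R=(\mathbb Z/8)\,\nu\oplus\mathbb Z/2 .
\end{equation}
Here the universal coefficient sequence splits because $\eta^2\in\pi_2\mathbb S$ lifts to the
element $\tilde\eta\circ\eta$ of order $2$, where $\tilde\eta\in\pi_2(\mathbb S/2^9)$ lifts
$\eta$.

\begin{theorem}\label{counter}
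With $k$ and $M$ as above, let $G=\Gm$ act on $X=\A^1$ by scaling. Let $Z=\{0\}$ and $U=X-Z$,
and take the torsor $\A^2-0\to\PP^1$. Then
\[
\tr_{X/U}^*(1)\neq(i\circ\tr_Z)^*(1)
\]
in $M^{0,0}(\PP^1)$ and in $(\epsilon^*M)^{0,0}(\PP^1)$. Consequently both formulae in
\eqref{JPformula} fail, the second for the stratification $\{Z,U\}$.
\end{theorem}

\begin{proof}
The last sentence follows from the inequality and Theorem~\ref{main}(ii). The Borel
construction of $X$ is a line bundle $L=\mathcal O(\pm1)$ on $\PP^1$. The right-hand side of
the inequality is $1$. The left-hand side is the image of $\chi(S^L)$, which is $\w L$ by
Lemma~\ref{weights}(i). So it suffices to show that $\w L-1$ is nonzero in
$(\epsilon^*M)^{0,0}(\PP^1)$.

\emph{Step 1: the class as a product.} The stable cohomotopy class $\la t_L-\la t$ on
$\Gm\times\PP^1$ vanishes on $1\times\PP^1$ and on $\Gm\times\infty$. By the stable splitting
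of a product, it comes from a map $\G\otimes\T\to\one$, or equivalently from a map
$\theta:\G\to\T^{-1}$. Put $t=-1$ and recall that $\la{-1}=1$ over $k$. We find that $\w L-1$
is the element $\theta\circ\rho$ of the direct summand $[\one,\T^{-1}]$ of $[\PP^1_+,\one]$.

\emph{Step 2: the Betti realization of $\theta$.} Fix an isomorphism $\bar k\cong\mathbb C$.
Let $J:K^{-1}(S^1\times S^2)\to\pi^0_s(S^1\times S^2)^\times$ be the complex $J$-homomorphism,
and let $x\in K^{-1}(S^1)$ be the class of $t$. Then $\la t_L$ realizes to
\[
J(xL)=J(x)\cdot J(x(L-1)).
\]
By Bott periodicity, $x(L-1)$ is pulled back from a generator of $\pi_3U$ along
$S^1\times S^2\to S^3$. Hence $J(x(L-1))=1+v$, where $v$ is the pull-back of
$\pm\nu\in\pi_3\mathbb S$. The product $(J(x)-1)v$ has skeletal filtration $4$, so it vanishes.
Thus $J(xL)-J(x)=v$, and $\theta$ realizes to $\pm\nu$.

\emph{Step 3: Galois cohomology.} By Bachmann's theorem \cite{Ba}, the $2$-completion of
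$\SH_\et(k)$ is the category of $2$-complete hypersheaves of spectra on the small \'etale site
of $k$. Under this equivalence the stalk at $\bar k$ is the $2$-completed Betti realization.
Indeed, over $\mathbb C$ the Betti realization factors through $\SH_\et$ by \cite{DI}, and it
is left inverse to the constant functor.

Consider the sheaves of spectra $A=\G\otimes\epsilon^*M$ and $W=\T^{-1}\otimes\epsilon^*M$,
whose stalks are $\Sigma R$ and $\Sigma^{-2}R$. We must show that
$\one\xrightarrow{\rho}A\xrightarrow{\theta}W$ is nonzero. The sheaf $A$ is $1$-connective with
$\pi_1A=\mu_{2^9}$, and the image of $\rho$ in $H^1(k,\pi_1A)$ is the Kummer class of $-1$.
Also $\pi_1W=\pi_3R\otimes\mathbb Z_2(-1)$. By Step 2 and \eqref{piR}, the map
$\theta_*:\pi_1A\to\pi_1W$ is the quotient map $\mu_{2^9}\to\mu_8$ followed by the inclusion of
a direct summand. In $H^1(k,\mu_8)=k^\times/k^{\times8}$ the class of $-1$ is nonzero.

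Since $A$ is $1$-connective, $\theta$ lifts to $\tau_{\ge1}W$. The resulting lift of
$\theta\circ\rho$ is nonzero, because we have just seen that its image in $H^1(k,\pi_1W)$ is
nonzero. Finally, $[\one,\tau_{\ge1}W]\to[\one,W]$ is injective, because
$[\Sigma\one,\tau_{\le0}W]=0$.
\end{proof}

\begin{remark}
The proof of \cite[Proposition 4.9]{JP} compares the two transfers on covers that trivialize
the torsor and the normal bundle. They do agree there when $\sqrt{-1}\in k$, since the weight
of a trivial bundle is a power of $\la{-1}$. Theorem~\ref{counter} shows that the local
homotopies need not glue.
\end{remark}

\end{document}
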